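\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}

\title{Global Hopf bifurcation and stable oscillations\\ in a mean-field model of spiking neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the McKean--Vlasov equation of a large excitatory network of stochastic Integrate-and-Fire neurons, for which Cormier, Tanr\'e and Veltz obtained a local Hopf theorem. We show that any isolated net crossing of the imaginary axis by non-real characteristic roots produces a global continuum of periodic solutions. No simplicity, non-resonance, transversality or non-degeneracy condition is needed. At a simple crossing, we compute the direction of the bifurcation and prove the exchange of non-linear stability. The proofs rest on a renewal equation for the current, of which the coupling strength is a first integral. For leaky neurons with rate proportional to $x^p$, $p$ large, we prove that stable oscillations appear at an explicit threshold of order $p^{-2}$. Periodic solutions then exist for every coupling between this threshold and a constant independent of $p$.
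\end{abstract}

\section{Introduction}

This paper is about the periodic solutions of the McKean--Vlasov equation
\begin{equation}\label{NL}
X_t=X_0+\int_0^t b(X_u)\,du+J\int_0^t\E f(X_u)\,du-\int_0^t\!\int_{\R_+}X_{u-}\mathbf 1_{\{z\le f(X_{u-})\}}\mathbf N(du,dz).
\end{equation}
Here $J\ge0$, and $\mathbf N$ is a Poisson measure on $\R_+^2$ of unit intensity, independent of $X_0\geq 0$. The variable $X_t$ is the potential of a typical neuron. It fires at rate $f(X_t)$ and then restarts from $0$. Between spikes it is driven by $b$ and by the \emph{current} $a(t):=J\,\E f(X_t)$.

\subsubsection*{Associated particle system}
Equation \eqref{NL} is the limit of a network of $N$ such neurons, in which each spike raises all the other potentials by $J/N$ \cite{DGLP,FL}. A periodic solution of \eqref{NL} represents a collective rhythm of this network. One expects to observe the rhythm only if the solution is stable.

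\subsubsection*{Literature}
For small $J$, all solutions converge to one invariant measure \cite{CTV20}. A spectral criterion for the local stability of an invariant measure is given in \cite{C24}, and is extended to a model with synaptic depression in \cite{CLS}. Oscillations were found numerically in \cite{DV,CTV20}.

The closest work is that of Cormier, Tanr\'e and Veltz \cite{CTV21}. They construct a local curve of periodic solutions when a simple, non-resonant pair of characteristic roots crosses the imaginary axis with non-zero speed. They also exclude folds of the invariant measures, and require the flow between spikes to be non-degenerate. They do not study the direction of the curve, its stability or its continuation. Their explicit example has a discontinuous rate, which their theorem does not cover. To our knowledge these questions have remained open for \eqref{NL}. For stable periodic solutions of diffusive McKean--Vlasov equations, see \cite{LP}.

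We use several classical ideas. Population integral equations like \eqref{FM} below are standard in neuroscience \cite{G}. The competition between excitation and noise behind our example was analysed formally in \cite{AvV,G}. Global Hopf bifurcation goes back to Alexander and Yorke \cite{AY}, and Fiedler \cite{F} treated Volterra equations. Our counting argument is a version of the Fuller index and of the $S^1$-degree \cite{CMP,GM}. Our center manifold construction follows \cite{DvG,VvG}; see \cite{MMN} for integral equations with infinite delay.

\subsubsection*{Regularity of the coefficients}
Throughout, we make the standing assumptions of \cite{CTV21}.

\begin{assumption}\label{as:b}
$b\in C^2(\R_+;\R)$, $b(0)\ge0$, and $b'$, $b''$ are bounded.
\end{assumption}

\begin{assumption}\label{as:f}
$f\in C^2(\R_+;\R_+)$ is strictly increasing, and $\sup(Af'-f)<\infty$ for each $A>0$. For some constant $C$, we have $|f''|+|b|\le C(1+f)$ and $f(xy)\le C(1+f(x))(1+f(y))$.
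\end{assumption}

\subsubsection*{The Volterra integral equation}
For a bounded Borel function $a\ge -b(0)$, let $\varphi^a_{t,s}(x)$ be the solution of $\dot\varphi=b(\varphi)+a(t)$ that equals $x$ at time $s$. Put
\[
\Lambda^x_a(t,s):=\int_s^t f(\varphi^a_{u,s}(x))\,du,\qquad H^x_a:=e^{-\Lambda^x_a},\qquad K^x_a(t,s):=f(\varphi^a_{t,s}(x))H^x_a(t,s).
\]
We drop $x$ when $x=0$, and a superscript $\nu$ denotes integration against $\nu(dx)$.

We use the following facts; see \cite[Prop.~19]{CTV20} and \cite[Sections 1, 2, 3.3 and 3.6]{CTV21}. All initial laws $\nu$ are assumed to satisfy $\nu(f^2)<\infty$. Then \eqref{NL} has a unique solution, and its current is continuous. Replace the current in \eqref{NL} by a given continuous $a\geq0$, and start from $\nu$ at time $s$. The resulting process $Y$ and its rate $r(t)=\E f(Y_t)$ satisfy, for $g\ge0$,
\begin{equation}\label{law}
\E g(Y_t)=\int g(\varphi^a_{t,s}(x))H^x_a(t,s)\,\nu(dx)+\int_s^t g(\varphi^a_{t,u}(0))H_a(t,u)r(u)\,du .
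\end{equation}
For $g=f$ this is a linear Volterra equation, which determines $r$. Sending $s$ to $-\infty$ leads us to define
\begin{equation}\label{FM}
F(a)(t):=\int_{-\infty}^tK_a(t,s)a(s)\,ds,\qquad M(a)(t):=\int_{-\infty}^tH_a(t,s)a(s)\,ds .
\end{equation}
We shall work with the equation $a=F(a)$, which contains no parameter. Along its solutions $M(a)$ is constant, and this constant is the coupling $J$ (Lemma~\ref{lem:dict}).

\subsubsection*{The invariant measures and their characteristic function}
Each constant $\alpha>0$ solves $\alpha=F(\alpha)$. It is the current of a unique invariant measure $\nu^\infty_\alpha$ of \eqref{NL}, for the coupling $J(\alpha):=M(\alpha)$ \cite{CTV20,CTV21}. Write $x_t=\varphi^\alpha_{t,0}(0)$, $H_\alpha(t)=H_\alpha(t,0)$ and $K_\alpha(t)=K_\alpha(t,0)$. With hats denoting Laplace transforms, set
\[
\Psi_\alpha(t):=\alpha\int_0^\infty H_\alpha(t+u)\frac{f(x_{t+u})-f(x_u)}{b(x_u)+\alpha}\,du,\qquad \Delta_\alpha(z):=\widehat H_\alpha(z)-\widehat\Psi_\alpha(z).
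\]
This is the characteristic function of \cite{C24}. In the notation of \cite{CTV21}, $\Delta_\alpha=\widehat H_\alpha\,(1-J(\alpha)\widehat\Theta_\alpha)$. Since $\widehat H_\alpha$ does not vanish on $\{\Re z\ge0\}$, the spectral conditions of that paper are conditions on the roots of $\Delta_\alpha$.

Section~\ref{sec:main} contains the statements and an outline of the proofs. The general theorems are proved in Section~\ref{sec:proof}, and the example is treated in Section~\ref{sec:ex}.

\section{Assumptions and main results}\label{sec:main}

Let $\cE$ be the space of continuous $2\pi$-periodic functions of mean zero, with the supremum norm. Let
\[
\cO:=\{(h,\alpha,\omega)\in\cE\times(0,\infty)^2:\ \alpha+\min h>0\}.
\]
A point of $\cO$ stands for the current $a(t)=\alpha+h(\omega t)$; the period $2\pi/\omega$ need not be minimal. Let $\mathcal S$ be the closure in $\cO$ of the set of points with $h\ne0$ for which $a$ is the current of a periodic solution of \eqref{NL}, for some $J$. Define
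\[
\Sigma:=\{(\alpha,\omega)\in(0,\infty)^2:\ \Delta_\alpha(in\omega)=0\text{ for some integer }n\ge1\}.
\]
We shall see that $(0,\alpha,\omega)\in\mathcal S$ forces $(\alpha,\omega)\in\Sigma$.

Let $(\alpha_0,\omega_0)$ be isolated in $\Sigma$. Count with multiplicity the roots of $\Delta_\alpha$ that have positive real part and lie in a small disc around $i\omega_0$. For $\alpha$ near $\alpha_0$, this count is a constant $n_+$ when $\alpha>\alpha_0$ and a constant $n_-$ when $\alpha<\alpha_0$. The \emph{crossing number} is $\chi(\alpha_0,\omega_0):=n_+-n_-$.

\begin{theorem}\label{th:global}
Let $(\alpha_0,\omega_0)$ be an isolated point of $\Sigma$ with $\chi(\alpha_0,\omega_0)\neq0$. Then $(0,\alpha_0,\omega_0)\in\mathcal S$: non-constant periodic solutions bifurcate from $\nu^\infty_{\alpha_0}$. The connected component $\cC$ of this point in $\mathcal S$ has at least one of the following properties.
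\begin{enumerate}
\item The coupling $J$ or the period $2\pi/\omega$ is unbounded on $\cC$.
\item $\cC$ is compact and contains another point $(0,\alpha,\omega)$ with $(\alpha,\omega)\in\Sigma$. If all the points of $\cC$ with $h=0$ are isolated in $\Sigma$, their crossing numbers add up to zero.
\item $b(0)=0$ and $\inf_{\cC}\alpha=0$.
\end{enumerate}
\end{theorem}

Multiple roots, resonances, crossings with zero speed and folds ($J'(\alpha_0)=0$) are all allowed. More can be said in the generic case.

\begin{assumption}\label{as:simple}
$i\omega_0$ is a simple root of $\Delta_{\alpha_0}$, where $\alpha_0,\omega_0>0$, and $\Delta_{\alpha_0}(in\omega_0)\ne0$ for $n\ge2$. The root $Z(\alpha)$ of $\Delta_\alpha$ that continues $i\omega_0$ satisfies $\Re Z'(\alpha_0)\ne0$.
\end{assumption}

The hypotheses of \cite{CTV21} imply Assumption~\ref{as:simple}, which in turn implies those of Theorem~\ref{th:global}. With $e_z(t):=e^{zt}$, we write $B_{n_1,\dots,n_l}:=D^lM(\alpha_0)[e_{in_1\omega_0},\dots,e_{in_l\omega_0}](0)$.

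\begin{theorem}\label{th:branch}
Under Assumption~\ref{as:simple}, there is a $C^1$ curve $v\mapsto(h_v,\alpha_v,\omega_v,J_v)$, equal to $(0,\alpha_0,\omega_0,J(\alpha_0))$ at $v=0$, with the following properties. The first Fourier coefficient of $h_v$ is $v$, and $a_v=\alpha_v+h_v(\omega_v\,\cdot)$ is the current of a periodic solution $\nu_v(\cdot)$ of \eqref{NL} with $J=J_v$. Near $(0,\alpha_0,\omega_0)$, the set $\mathcal S$ consists of the time shifts of these solutions.

Assume moreover that $b,f\in C^3$, with $b'''$ and $f'''/(1+f)$ bounded. Then
\begin{equation}\label{dir}
J_v=J(\alpha_v)+B_{1,-1}v^2+o(v^2),\qquad \Re Z'(\alpha_0)\,\frac{dJ_v}{dv}=2Lv+o(v),
\end{equation}
where
\[
L:=J'(\alpha_0)\,\Re\frac{\ell}{\Delta_{\alpha_0}'(i\omega_0)}+B_{1,-1}\,\Re Z'(\alpha_0),\qquad \ell:=\frac{B_{1,1,-1}}2-\frac{B_{2,-1}B_{1,1}}{2\Delta_{\alpha_0}(2i\omega_0)} .
\]
\end{theorem}

\begin{remark}
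The main theorem of \cite{CTV21} asserts that $J_v=J(\alpha_v)$. This has to be corrected as in \eqref{dir}: the example of Section~\ref{sec:ex} satisfies all the hypotheses of \cite{CTV21} and has $B_{1,-1}<0$. The assertion comes from the claim, at the end of \cite[Section 3.5]{CTV21}, that the mean firing rate depends only on the mean current. The operator identity between $H^{2\pi}$ and $I-K^{2\pi}$ used there holds only up to an additive constant. We do not use that claim.
\end{remark}

We compare laws with the distance
\[
d(\nu,\nu'):=|\nu(f)-\nu'(f)|+\sup\{|\nu(g)-\nu'(g)|:\ |g|\le1,\ \mathrm{Lip}(g)\le1\}.
\]
A periodic solution $\nu_*(\cdot)$ is \emph{exponentially orbitally stable} if there is $\kappa>0$ with the following property. For each $\eps>0$, every solution starting close enough to the orbit satisfies $d(\mathcal L(X_t),\nu_*(t+\theta))\le\eps e^{-\kappa t}$ for some $\theta$ and all $t\ge0$. It is \emph{unstable} if there are solutions that start arbitrarily close to the orbit and leave a fixed neighborhood of it.

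\begin{theorem}\label{th:stab}
Grant Assumption~\ref{as:simple}, and put $s(v):=\Re Z'(\alpha_0)\,dJ_v/dv$. If $\Delta_{\alpha_0}$ has a root with positive real part, then $\nu_v$ is unstable for small $v>0$. If $\pm i\omega_0$ are its only roots in $\{\Re z\ge0\}$, then:
\begin{enumerate}
\item For small $v>0$, $\nu_v$ is exponentially orbitally stable if $s(v)>0$, and unstable if $s(v)<0$.
\item Suppose that $s(v)>0$ for all small $v>0$, as is the case when $L>0$. Then every solution with $(\mathcal L(X_0),J)$ close enough to $(\nu^\infty_{\alpha_0},J(\alpha_0))$ converges either to an invariant measure or, exponentially fast, to a time shift of the solution $\nu_v$ with $J_v=J$.
\end{enumerate}
\end{theorem}

Our last result concerns leaky neurons with a steep firing rate. On a range of couplings that does not depend on the steepness, a spectrally unstable invariant measure always comes with a periodic solution.

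\begin{theorem}\label{th:ex}
Let $b(x)=m-x$ and $f(x)=\beta x^p$, with $m>1$ and $\beta>0$. Put $T_*:=\log\frac m{m-1}$ and $\Omega:=2\pi/T_*$. There exist $J_*>0$ and $p_0$, depending only on $m$ and $\beta$, such that the following holds for $p\ge p_0$. For each $J\in(0,J_*]$, equation \eqref{NL} has a unique invariant measure $\nu^\infty_\alpha$. There is a threshold
\[
J_c\sim\frac{\pi^2\,m\,T_*(1+\Omega^2)}{12\,(m-1)\,p^2}\qquad(p\to\infty)
\]
such that:
\begin{enumerate}
\item $\Delta_\alpha$ has no root in $\{\Re z\ge0\}$ if $J<J_c$, and has a root in $\{\Re z>0\}$ if $J_c<J\le J_*$.
\item At $J=J_c$, item 2 of Theorem~\ref{th:stab} applies. For all $J>J_c$ close enough to $J_c$, there is an exponentially orbitally stable periodic solution.
\item For every $J\in(J_c,J_*]$, there is a non-constant periodic solution.
\end{enumerate}
\end{theorem}

We do not know whether, for general $b$ and $f$, the instability of a unique invariant measure forces a periodic solution at the same coupling. In particular, we cannot exclude unbounded periods in Theorem~\ref{th:global}. Nor do we claim that the solutions in item 3 above are stable.

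Here is the plan of the proofs. In Sections~\ref{sec:prel} and~\ref{sec:reg} we show that the survival probability absorbs any expansion of the flow, so that $F$ is smooth without a non-degeneracy condition. Since $F$ preserves the mean, the periodic problem is posed on $\cE$, where time shifts fix only the origin. This is why folds play no role in Sections~\ref{sec:comp} to~\ref{sec:branch}, which prove Theorems~\ref{th:global} and~\ref{th:branch}. In Section~\ref{sec:cm} we build a three-dimensional center manifold, foliated by the values of $J$. In Section~\ref{sec:stab} we treat the initial law as a decaying forcing term, and obtain Theorem~\ref{th:stab}. In the example, a Diophantine argument confines the frequency and rules out unbounded periods.

\section{Proofs of Theorems~\ref{th:global}, \ref{th:branch} and \ref{th:stab}}\label{sec:proof}

The positive constants $c$, $C$ and $\lambda$ may change from line to line. For a kernel $k$ on $\R_+$, we write $k*h(t)=\int_0^\infty k(s)h(t-s)\,ds$.

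\subsection{Preliminaries}\label{sec:prel}

For $A\ge1$, let $\mathbb A_A$ be the set of Borel functions $a$ on $\R$ such that $-b(0)\le a\le A$ and $\int_{t-A}^t(b(0)+a)\ge1/A$ for all $t$.

\begin{lemma}\label{lem:bounds}
Let $\eps>0$. Uniformly in $a\in\mathbb A_A$, $x\ge0$ and $s\le u\le t$, we have, with $\Lambda=\Lambda^x_a(t,s)$,
\[
\Lambda\ge c(t-s)-C,\qquad 1+f(\varphi^a_{u,s}(x))\le C_\eps(1+f(x))e^{\eps\Lambda}.
\]
In particular, $(1+f(\varphi^a_{t,s}(x)))^qH^x_a(t,s)\le C(1+f(x))^qe^{-\lambda(t-s)}$ for $q=0,1,2$.
\end{lemma}

\begin{proof}
Since $b(y)\ge b(0)-\|b'\|_\infty y$, we have $\varphi^a_{u,s}(x)\ge e^{-\|b'\|_\infty A}/A$ for $u-s\ge A$. As $f$ is strictly increasing, the first bound follows. By Assumption~\ref{as:f}, $\frac d{du}\log(1+f(\varphi))\le Cf'(\varphi)$. This is at most $\eps f(\varphi)$ whenever $f(\varphi)$ exceeds a constant $R_\eps$. Integrate from the last time before $u$ at which $f(\varphi)\le R_\eps$, or from $s$ if there is none.
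\end{proof}

Thus $F$ and $M$ are well defined on $\mathbb A_A$. By dominated convergence, they are continuous for locally uniform convergence. Differentiating under the integral, with $\varphi=\varphi^a_{t,s}(0)$, we get for almost every $t$
\begin{align}
\tfrac d{dt}M(a)(t)&=a(t)-F(a)(t),\label{dM}\\
\tfrac d{dt}F(a)(t)&=f(0)a(t)+\int_{-\infty}^t\big[f'(\varphi)(b(\varphi)+a(t))-f(\varphi)^2\big]H_a(t,s)a(s)\,ds.\label{dF}
\end{align}
The functions $F(a)$ and $M(a)$ are Lipschitz in $t$, uniformly in $a\in\mathbb A_A$.

\begin{lemma}\label{lem:dict}
Let $a$ be bounded, with $\inf a>0$, and suppose that $a=F(a)$ on $\R$ or on a half-line $(-\infty,t_0]$. Then $M(a)$ is a constant $J$, and
\[
\nu_a(t)(g):=\frac1J\int_{-\infty}^tg(\varphi^a_{t,u}(0))H_a(t,u)a(u)\,du
\]
defines a solution of \eqref{NL} with coupling $J$ and current $a$. Every periodic solution of \eqref{NL} with positive current is of this form.
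\end{lemma}

\begin{proof}
We argue as in \cite[Section 3.3]{CTV21}. By \eqref{dM}, $M(a)$ is constant, so $\nu_a(t)$ is a probability measure. It integrates $f^2$ by Lemma~\ref{lem:bounds}. The flow property gives, for $s\le t$,
\begin{equation}\label{past}
J\int g(\varphi^a_{t,s}(x))H^x_a(t,s)\,\nu_a(s)(dx)=\int_{-\infty}^sg(\varphi^a_{t,u}(0))H_a(t,u)a(u)\,du.
\end{equation}
Hence $a/J$ solves the Volterra equation for $r$ with $\nu=\nu_a(s)$. So $Jr=a$, and \eqref{law} identifies the law at time $t$ with $\nu_a(t)$. For the converse, let $s\to-\infty$ along multiples of the period in \eqref{law}. The first term tends to zero for $|g|\le1+f$, by Lemma~\ref{lem:bounds}.
\end{proof}

\subsection{Regularity of $F$ and $M$}\label{sec:reg}

Fix $\alpha_0>-b(0)$. The next lemma replaces the non-degeneracy assumption of \cite{CTV21}.

\begin{lemma}\label{lem:exp}
For each $\eps>0$, there are $\delta>0$ and $C$ such that, if $\|a-\alpha_0\|_\infty\le\delta$ and $s\le u\le w\le t$, then
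\[
\exp\int_u^wb'(\varphi^a_{\theta,s}(0))\,d\theta\le Ce^{\eps\Lambda_a(t,s)} .
\]
\end{lemma}

\begin{proof}
Let $g:=b+\alpha_0$, so that $g(0)>0$. Choose $l>0$ with $l\|b'\|_\infty\le g(0)/2$ and $l\|b''\|_\infty\le\eps$. Then choose $0<\kappa<\min(g(0)/2,\eps l/4)$, and $0<\delta\le\kappa$ with $\delta\|b'\|_\infty\le\eps\kappa$. By comparison, the trajectory $\varphi$ stays in the largest interval $[0,\sigma)$ on which $g>-\delta$.

We claim that $b'(x)\le\eps$ whenever $x\in[0,\sigma)$ and $g(x)\le\kappa$. Indeed, such an $x$ exceeds $l$. If $b'(x)>\eps$, Taylor's formula would give $g(x-l)\le\kappa-\eps l/2<-\delta$, which is impossible.

Let $\tilde g:=\max(g,\kappa)$. Where $g(\varphi)>\kappa$, we have
\[
\tfrac d{d\theta}\log\tilde g(\varphi)=b'(\varphi)\Big(1+\frac{a-\alpha_0}{g(\varphi)}\Big)\ge b'(\varphi)-\eps .
\]
Elsewhere the left-hand side vanishes almost everywhere, and the inequality follows from the claim. So the exponential in the statement is at most $\kappa^{-1}\tilde g(\varphi^a_{w,s}(0))e^{\eps(w-u)}$. Since $\tilde g\le C(1+f)$, Lemma~\ref{lem:bounds} gives the result after renaming $\eps$.
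\end{proof}

To vary the period, we use the change of time of \cite[Section 3.4]{CTV21}. Let $H^\tau_a$ and $K^\tau_a$ be the kernels associated with $(\tau b,\tau f,\tau a)$, for $\tau$ in a compact interval of $(0,\infty)$.

\begin{lemma}\label{lem:smooth}
There are $\delta,\lambda>0$ such that the maps $(a,\tau)\mapsto H^\tau_a(t,s),\,K^\tau_a(t,s)$ are $C^2$ on $\{\sup_{[s,t]}|a-\alpha_0|<\delta\}$, for the supremum norm on $[s,t]$. Their derivatives of order at most $2$ are bounded by $Ce^{-\lambda(t-s)}$. They are uniformly continuous, uniformly for $t-s$ bounded. Under the additional hypothesis of Theorem~\ref{th:branch}, the same holds at order $3$.
\end{lemma}

\begin{proof}
For bounded $t-s$ the flow stays in a compact set, so smoothness and uniform continuity are standard. Each derivative $y$ of the flow in unit directions solves $\dot y=\tau b'(\varphi)y+q$ with $y(s)=0$. Here $q$ is a polynomial in the derivatives of lower order, with coefficients bounded by $C(1+f(\varphi))$. Lemmas~\ref{lem:bounds} and~\ref{lem:exp} apply after the change of time. By induction they give $|y|\le C_\eps e^{n\eps\Lambda}$, where $n$ depends only on the order. The derivatives of $f$ are bounded by $C(1+f)$. So for small $\eps$, the derivatives of both kernels are bounded by $Ce^{-\Lambda/2}$.
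\end{proof}

The same proof shows that $a\mapsto g(\varphi^a_{t,s}(0))H_a(t,s)$ has Lipschitz constant $Ce^{-\lambda(t-s)}$ when $|g|\le 1$ and $\mathrm{Lip}(g)\le1$.

By Lemma~\ref{lem:smooth}, $F$ and $M$ are $C^2$ near $\alpha_0$ for the supremum norm on $\R$. For $l=1,2$,
\begin{equation}\label{memory}
\big|D^lF(a)[h_1,\dots,h_l](t)\big|\le C\int_0^\infty e^{-\lambda s}\prod_{i\le l}\ \sup_{[t-s,t]}|h_i|\ ds,
\end{equation}
and likewise for $M$. The integral formulas for these differentials make sense for unbounded $h_i$, as long as the right-hand side is finite.

The first variation of the flow is $\int_s^t\exp(\int_u^tb'(\varphi))h(u)\,du$. For a constant current $\alpha$, the exponential equals $(b(x_{t-s})+\alpha)/(b(x_{u-s})+\alpha)$. By Fubini's theorem,
\[
DM(\alpha)h=(H_\alpha-\Psi_\alpha)*h,\qquad DF(\alpha)h=k_\alpha*h,
\]
where $|k_\alpha(t)|\le Ce^{-\lambda t}$ and $\alpha\mapsto k_\alpha\in L^1$ is continuous. So $\Delta_\alpha(z)=DM(\alpha)[e_z](0)$ is $C^1$ in $(\alpha,z)$, and holomorphic for $\Re z>-\lambda$. Using \eqref{dM} and $M(\alpha)=J(\alpha)$, we find
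\begin{equation}\label{kDelta}
1-\widehat k_\alpha(z)=z\Delta_\alpha(z),\qquad \Delta_\alpha(0)=J'(\alpha).
\end{equation}

\subsection{Compactness of the set of periodic solutions}\label{sec:comp}

Write $\mu=(\alpha,\omega)$. For $(h,\mu)\in\cO$ and $a=\alpha+h(\omega\,\cdot)$, define
\[
\cK(h,\mu)(t):=F(a)(t/\omega)-\alpha,\qquad G(h,\mu):=h-\cK(h,\mu).
\]
By \eqref{dM}, $G$ takes its values in $\cE$. It commutes with time shifts, and $G(0,\mu)=0$. By Lemma~\ref{lem:dict}, its zeros are the periodic solutions of \eqref{NL} with positive current.

By \eqref{dF}, the continuous map $\cK$ is compact on bounded sets at positive distance from $\partial\cO$. By Lemma~\ref{lem:smooth} with $\tau=1/\omega$, it is $C^2$ near each point $(0,\mu)$. The operator $L_\mu:=D_hG(0,\mu)$ is a compact perturbation of the identity, and
\begin{equation}\label{lin}
L_\mu e^{int}=\delta_n(\mu)e^{int},\quad \delta_n(\mu):=in\omega\Delta_\alpha(in\omega),\qquad \|G(h,\mu)-L_\mu h\|\le C\|h\|^2 .
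\end{equation}
The last bound holds for small $h$, locally uniformly in $\alpha>-b(0)$ and uniformly in $\omega>0$. By \eqref{kDelta}, $\delta_n\to1$ locally uniformly as $n\to\infty$.

So $\Sigma$ is closed, and $L_\mu$ is invertible exactly when $\mu\notin\Sigma$. It follows that
\[
\cZ:=\{G=0,\ h\ne0\}\cup(\{0\}\times\Sigma)
\]
is closed in $\cO$, locally compact, and contains $\mathcal S$. The coupling $J=M(a)$ is continuous on $\cZ$.

\begin{lemma}\label{lem:compact}
A closed subset of $\cZ$ on which $J$, $1/\omega$ and $1/(b(0)+\alpha)$ are bounded is compact.
\end{lemma}

\begin{proof}
By \eqref{dF}, the rate $r=a/J$ satisfies $r'=f(0)r+\nu_a(t)\big(f'(b+Jr)-f^2\big)$. Use $f'\le\eps f+C_\eps$, $|b|\le C(1+f)$ and $r^2\le\nu_a(t)(f^2)$. This gives $r'\le C-r^2/2$, with $C$ depending only on the bound on $J$. Evaluating at a maximum of $r$ gives a uniform bound on $a$. All the currents therefore lie in one class $\mathbb A_A$, and are uniformly Lipschitz.

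Take a sequence $(h_n,\mu_n)$ in the set, with $\alpha_n\to\alpha$. Suppose that $\omega_n\to\infty$. Then $\|h_n\|\le C/\omega_n\to0$. Since the functions of $\cE$ have mean zero,
\[
\|L_{\mu_n}-I\|\le\sup_{|\theta|\le2\pi/\omega_n}\|k_{\alpha_n}-k_{\alpha_n}(\cdot+\theta)\|_{L^1(\R)}\longrightarrow0 .
\]
By \eqref{lin}, $h_n=0$ and $\mu_n\notin\Sigma$ for large $n$, a contradiction.

So a subsequence converges to some $(h,\alpha,\omega)$, whose current satisfies $a=F(a)\ge0$. Since $K_a(t,s)>0$ for $t-s\ge A$, either $a>0$ everywhere or $a\equiv0$. In the first case the limit lies in $\cO$, and we are done. In the second case $b(0)>0$, and $k_0=K_0$ is a probability density. Then $|\widehat k_0(in\omega)|<1$ for $n\neq0$, so $L_{(0,\omega)}$ is invertible, and \eqref{lin} gives the same contradiction.
\end{proof}

\subsection{A degree identity}

\begin{lemma}\label{lem:degree}
Let $\cA$ be a compact and relatively open subset of $\cZ$, and let $\cA_0:=\{\mu:(0,\mu)\in\cA\}$. Then the Brouwer degree of $\delta_1$ on a small neighborhood of $\cA_0$ is zero.
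\end{lemma}

\begin{proof}
\emph{Step 1: isolation.} The set $\cA$ is invariant under shifts, because their orbits are connected. Use the norm $\max(\|h\|,|\mu|)$. Choose $\varrho>0$ so that the closed $3\varrho$-neighborhood of $\cA$ lies in $\cO$ and meets $\cZ$ only in $\cA$. Let $U$ be the open $\varrho$-neighborhood of $\cA$, and $V$ the open $\varrho/2$-neighborhood of $\cA_0$. Let $Q:=\{\mu:\mathrm{dist}((0,\mu),\cA)\le2\varrho\}$.

The compact set $Q\setminus V$ misses $\Sigma$. By \eqref{lin} and the compactness of $\cK$, the following holds for small $r<\varrho/2$.
\begin{itemize}
\item[(a)] The segment between $G(h,\mu)$ and $L_\mu h$ stays uniformly away from $0$ for $\|h\|=r$ and $\mu\in Q\setminus V$.
\item[(b)] $G$ stays uniformly away from $0$ on $\partial U\cap\{\|h\|\ge r\}$.
\end{itemize}
Moreover, the slice $U\cap\{\|h\|=r\}$ contains $\{\|h\|=r\}\times\overline V$ and is contained in $\{\|h\|=r\}\times Q$. Put $d_n:=\deg(\delta_n,V,0)$, which vanishes for large $n$.

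\emph{Step 2: reduction to finite dimension.} Fix $q\ge1$ and let $\mathcal I:=\{q,2q,\dots,Nq\}$. Let $\Phi_N$ be the Fej\'er operator of order $Nq$. The map $G^N:=h-\Phi_N\cK$ preserves the real trigonometric polynomials with frequencies in $\mathcal I$. The operators $\Phi_N$ converge to the identity uniformly on compact sets. So for large $N$, (a) and (b) hold for $G^N$ and its linearization. The multipliers $\delta^N_n$ of this linearization are uniformly close to the $\delta_n$, and have the same degrees $d_n$.

\emph{Step 3: counting zeros.} For $w$ in the unit sphere of $\C^{\mathcal I}$ and $\rho\ge r$, put
\[
p_w(t):=\Re\sum_{n\in\mathcal I}w_n^ne^{int},\qquad h(w,\rho):=\rho\,p_w/\|p_w\| .
\]
Multiplying $w$ by $e^{i\theta}$ shifts $h$ by $\theta$. It therefore multiplies the $n$-th Fourier coefficient of $G^N(h(w,\rho),\mu)$ by $e^{in\theta}$. For each $\rho$, these coefficients thus define a section of a complex vector bundle of rank $N$ over $\C P^{N-1}\times\R^2$, an oriented manifold of dimension $2N$. We restrict this section to the open set where $(h(w,\rho),\mu)\in U$.

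By (b) and homotopy invariance, its signed number of zeros does not depend on $\rho\ge r$. This number is zero, because $U$ is bounded. By (a), at $\rho=r$ it equals the signed number of zeros of $(\delta_n^N(\mu)w_n^n)_{n\in\mathcal I}$ on $\C P^{N-1}\times V$.

Perturb the $\delta^N_n$ so that their zeros are non-degenerate and pairwise distinct. A zero of the section then consists of a zero $\mu$ of some $\delta^N_n$ and of the point where $w_l=0$ for all $l\ne n$. Its index is the local degree of $\delta^N_n$ at $\mu$, multiplied by $\prod_{l\in\mathcal I\setminus\{n\}}l$. Summing, and dividing by $\prod_{l\in\mathcal I}l$, we obtain
\[
\sum_{n\in q\mathbb N^*}\frac{d_n}n=0\qquad\text{for every }q\ge1 .
\]
Descending induction on $q$ gives $d_q=0$ for all $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
At an isolated point $(\alpha_1,\omega_1)$ of $\Sigma$, the local degree of $\delta_1$ in the variables $(\omega,\alpha)$ is the crossing number. To see this, restrict $(\alpha,z)\mapsto\Delta_\alpha(z)$ to the boundary of a small half-cylinder $\{|\alpha-\alpha_1|\le\eps',\ |z-i\omega_1|\le\eps,\ \Re z\ge0\}$, with $\eps'\ll\eps$. The signed number of zeros on this closed surface is zero. They all lie on the flat face or on the two ends, where they are counted by the argument principle.

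Let $P_0:=(0,\alpha_0,\omega_0)$. If $P_0\notin\mathcal S$, then $\{P_0\}$ is open in $\cZ$, and Lemma~\ref{lem:degree} contradicts $\chi\ne0$.

Now suppose that items 1 and 3 fail. Then $\cC$ is compact, by Lemma~\ref{lem:compact}. Suppose also that all its points with $h=0$ are isolated in $\Sigma$. Then $\cC$ has a neighborhood that contains no other point of $\{0\}\times\Sigma$, and in which $\cZ=\mathcal S$. A compact component of a locally compact metric space has arbitrarily small neighborhoods that are compact and open (Whyburn's lemma). Applying Lemma~\ref{lem:degree} to one of them shows that the crossing numbers add up to zero. In particular, $P_0$ cannot be the only point of $\cC$ with $h=0$.
\end{proof}

\subsection{The local curve and its direction}\label{sec:branch}

\begin{proof}[Proof of Theorem~\ref{th:branch}]
We use the scaling of \cite{CR}. Let $\cE'\subset\cE$ be the subspace of functions with no first harmonic. For $y\in\cE'$, put
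\[
\tilde G(v,y,\mu):=\int_0^1D_hG\big(\theta v(2\cos+y),\mu\big)(2\cos+y)\,d\theta .
\]
This map is $C^1$, equals $G(v(2\cos+y),\mu)/v$ for $v\ne0$, and vanishes at $(0,0,\mu_0)$, where $\mu_0=(\alpha_0,\omega_0)$. At that point its differential in $y$ is $L_{\mu_0}$, which is an isomorphism of $\cE'$ by the Fredholm alternative. Its differential in $\mu$ takes values in the first harmonics, with coefficient
\[
i\omega_0\Delta'_{\alpha_0}(i\omega_0)\,\big(i\,d\omega-Z'(\alpha_0)\,d\alpha\big).
\]
This is an isomorphism from $\R^2$ to $\C$, since $\Re Z'(\alpha_0)\ne0$. The implicit function theorem gives a $C^1$ curve $(y_v,\mu_v)$. We set $h_v:=v(2\cos+y_v)$ and $J_v:=M(a_v)$, which is $C^1$ by Lemma~\ref{lem:smooth}.

After a shift, any nearby zero with $h\ne0$ can be written $h=2v\cos+y'$, with $v\ge0$ and $y'\in\cE'$. Projecting \eqref{lin} on $\cE'$ gives $\|y'\|\le C\|h\|^2$. So $v>0$ and $y'/v$ is small, and the zero lies on the curve. Shifting by $\pi$ shows that $\alpha_v$, $\omega_v$ and $J_v$ are even in $v$.

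In the $C^3$ case the curve is $C^2$. Hence $\mu_v-\mu_0=O(v^2)$ and $h_v=2v\cos+v^2\sum_{|n|\ge2}c_ne^{in\cdot}+O(v^3)$. Expand the identity $M(a_v)\equiv J_v$ to third order around the constant $\alpha_v$, and compare harmonics. At order $v^2$ we get $c_n=0$ for $|n|\ge3$, and
\[
\Delta_{\alpha_0}(2i\omega_0)c_2+\tfrac12B_{1,1}=0,\qquad J_v=J(\alpha_v)+B_{1,-1}v^2+o(v^2).
\]
The first harmonic gives
\[
v\Delta_{\alpha_v}(i\omega_v)+v^3\big(B_{2,-1}c_2+\tfrac12B_{1,1,-1}\big)=o(v^3).
\]
That is, $\Delta'_{\alpha_0}(i\omega_0)\big(i(\omega_v-\omega_0)-Z'(\alpha_0)(\alpha_v-\alpha_0)\big)=-\ell v^2+o(v^2)$. Divide by $\Delta'_{\alpha_0}(i\omega_0)$ and take real parts. Together with the expansion of $J_v$, this yields $\Re Z'(\alpha_0)(J_v-J(\alpha_0))=Lv^2+o(v^2)$. Since $J_v$ is $C^2$, \eqref{dir} follows.
\end{proof}

\subsection{Reduction to a center manifold}\label{sec:cm}

Write $k:=k_{\alpha_0}$. Let $\psi$ be smooth and compactly supported, with $|\psi|\le2$ and $\psi(x)=x$ on $[-1,1]$. For small $\eps>0$, put $\psi_\eps:=\eps\psi(\cdot/\eps)$ and
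\[
N(h):=F(\alpha_0+\psi_\eps(h))-\alpha_0-k*\psi_\eps(h).
\]
For $|h|\le\eps$, the equation $a=F(a)$ with $a=\alpha_0+h$ is equivalent to
\begin{equation}\label{cut}
h=k*h+N(h).
\end{equation}
Let $X_\eta$ and $Y_\eta$ be the spaces of Borel functions on $\R$ with norms $\sup e^{-\eta|t|}|h(t)|$ and $\sup e^{\eta t}|h(t)|$ respectively. By \eqref{memory} with $l=2$, we have
\begin{equation}\label{lip}
\|N(h)-N(h')\|\le C\eps\|h-h'\|
\end{equation}
in each of these norms, for $|\eta|\le\lambda/2$.

In the rest of this subsection, Assumption~\ref{as:simple} holds and $\pm i\omega_0$ are the only roots of $\Delta_{\alpha_0}$ in $\{\Re z\ge0\}$. Since $z\Delta_{\alpha_0}(z)\to1$ as $z\to+\infty$, we have $J'(\alpha_0)>0$. After decreasing $\lambda$, the zeros of $1-\widehat k$ in $\{\Re z\ge-\lambda\}$ are $0$ and $\pm i\omega_0$, and they are simple. Fix $\eta:=\lambda/7$, and let
\[
\cN:=\{u_0+\xi e_{i\omega_0}+\bar\xi e_{-i\omega_0}:\ u_0\in\R,\ \xi\in\C\}.
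\]
Let $P$ be the orthogonal projection on $\cN$ in $L^2(-2\pi/\omega_0,0)$.

\emph{The linear equation.} By the Paley--Wiener theory \cite[Ch.~7]{GLS}, the resolvent $R=k+k*R$ splits on $\R_+$ as $R_c+R_s$, with $R_c\in\cN$ and $e^{\lambda t}R_s\in L^1(\R_+)$. For $t_*\in\{0,+\infty\}$, put
\[
S_{t_*}g(t):=g(t)+R_s*g(t)+\int_{t_*}^tR_c(t-s)g(s)\,ds .
\]
For compactly supported $g$, this differs from $g+R*g$ by an element of $\cN$. By dominated convergence, $S_\infty$ is therefore a bounded right inverse of $I-k*$ on $Y_\eta$. Likewise, $S:=(I-P)S_0$ is a bounded right inverse on $X_{\eta'}$, for $\eta\le\eta'\le3\eta$.

The kernel of $I-k*$ in $X_\eta$ is $\cN$. Indeed, let $h=k*h$. On $[t_0,\infty)$, $h$ solves a Volterra equation whose forcing term is bounded by $Ce^{\eta|t_0|-\lambda(t-t_0)}$. By the splitting of $R$, $h$ differs from an element of $\cN$ by a term of the same order. It remains to let $t_0\to-\infty$.

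\emph{The non-linear equation.} It follows that $h\in X_\eta$ solves \eqref{cut} with $Ph=u$ if and only if $h=u+SN(h)$. For small $\eps$, \eqref{lip} gives a unique solution $h=W(u)$. It is a continuous function of time, and $W:\cN\to X_\eta$ is Lipschitz.

\begin{lemma}
The map $W:\cN\to X_{3\eta}$ is $C^2$.
\end{lemma}

\begin{proof}
Let $N'(h)$ and $N''(h)$ be the differentials of $N$, computed under the integral sign. By \eqref{memory}, the following holds uniformly in $h$. The operator $I-SN'(h)$ has a bounded inverse on each $X_{\eta'}$. The form $N''(h)$ is bounded from $X_\eta\times X_{l\eta}$ to $X_{(l+1)\eta}$, for $l=1,2$. By Taylor's formula,
\[
W(u+e)-W(u)=W'(u)e+O(|e|^2)\ \text{ in }X_{2\eta},\qquad W'(u):=(I-SN'(W(u)))^{-1}|_{\cN}.
\]
The map $u\mapsto W'(u)e$ is bounded in $X_\eta$ and Lipschitz in $X_{2\eta}$. With $u_\theta=u+\theta e'$, we have
\[
(I-SN'(W(u)))\frac{W'(u_\theta)e-W'(u)e}\theta=S\Big[\frac{N'(W(u_\theta))-N'(W(u))}\theta\,W'(u_\theta)e\Big].
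\]
The bracket is bounded in $X_{2\eta}$. By Lemma~\ref{lem:smooth} and dominated convergence, it tends locally uniformly to $N''(W(u))[W'(u)e',W'(u)e]$ as $\theta\to0$. It therefore converges in $X_{3\eta}$. For the same reason, this limit is continuous in $u$ in $X_{3\eta}$. Finally, $(I-SN'(W(u)))^{-1}$ is Lipschitz in $u$ as an operator from $X_{2\eta}$ to $X_{3\eta}$. So the second derivatives exist and are continuous.
\end{proof}

Equation \eqref{cut} is invariant under time shifts. For $h=W(u)$, put $u(t):=P(h(t+\cdot))$, so that $h(t)=W(u(t))(0)$. The derivative $\frac d{dt}|_{t=0}P(h(t+\cdot))$ consists of boundary values and integrals of $h$ on $[-2\pi/\omega_0,0]$. It is thus a bounded linear function of $h$. Hence $u(t)$ solves an equation $\dot u=\mathcal V(u)$, where $\mathcal V$ is a $C^2$ vector field on $\cN$.

This equation has an exact first integral, in spite of the cut-off. Put
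\[
\mathcal M(h):=M(\alpha_0+\psi_\eps(h))+(H_{\alpha_0}-\Psi_{\alpha_0})*(h-\psi_\eps(h)).
\]
By \eqref{dM} and its linearization, $\frac d{dt}\mathcal M(h)=h-k*h-N(h)$. So $\cJ(u):=\mathcal M(W(u))(0)$ is conserved. It is $C^2$, because $6\eta<\lambda$, and $D\cJ(0)u=J'(\alpha_0)u_0$. We may therefore use $(J,\xi)=(\cJ(u),\xi)$ as coordinates near $0$. This gives a $C^2$ family of planar vector fields, indexed by $J$.

The small constants $u=\alpha-\alpha_0$ are equilibria, with $\xi=0$ and $J=J(\alpha)$. The function $g=e_{Z(\alpha)}$ solves $g=k_\alpha*g$ in the complexification of $X_\eta$. Hence $g=W'(u)Pg$ and $D\mathcal V(u)Pg=Z(\alpha)Pg$. So the eigenvalues of the planar field at $\xi=0$ are $Z(\alpha)$ and its conjugate.

\subsubsection*{The reduced planar problem}
In polar coordinates $\xi=\rho e^{i\theta}$, the quantities $\dot\rho/\rho$ and $\dot\theta$ are $C^1$ up to $\rho=0$, and $\dot\theta$ is close to $\omega_0$. So the return map to $\{\theta=0\}$ is $\rho\mapsto\rho\,e^{\Gamma(J,\rho)}$, where $\Gamma$ is $C^1$ and
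\[
\Gamma(J(\alpha),0)=2\pi\,\Re Z(\alpha)/\Im Z(\alpha).
\]
Near $(J(\alpha_0),0)$, $\partial_J\Gamma$ is therefore non-zero, with the sign of $\Re Z'(\alpha_0)$. The zeros of $\Gamma$ form a $C^1$ graph $J=\jmath(\rho)$.

The function $a_v-\alpha_0$ solves \eqref{cut} for small $v$. Its coordinates are $J_v$ and $\xi=v\xi_v$, where $\xi_0=1$. The change of variable $s=\omega_vt$ in the integral defining $\xi_v$ shows that it is $C^1$ in $v$. So the corresponding cycle meets $\{\theta=0\}$ at a radius $\rho(v)$ which is $C^1$, with $\rho'(0)=1$, and $J_v=\jmath(\rho(v))$.

The multiplier of this cycle is $1-\rho\,\jmath'(\rho)\,\partial_J\Gamma$. Within its level set of $\cJ$, the cycle is thus hyperbolic and attracting if $s(v)>0$, and hyperbolic and repelling if $s(v)<0$.

\subsection{Back to the McKean--Vlasov equation}\label{sec:stab}

If $d(\nu_n,\nu)\to0$, then $(1+f)\nu_n\to(1+f)\nu$ weakly. Consequently,
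\begin{equation}\label{unif}
\sup_{g\in\mathcal G}|\nu_n(g)-\nu(g)|\to0
\end{equation}
for any family $\mathcal G$ that is equicontinuous on compact sets and bounded by $C(1+f)$.

\begin{lemma}\label{lem:shadow}
In the setting of Section~\ref{sec:cm}, let $u^\circ\in\cN$ satisfy $|W(u^\circ)|\le\eps/2$ on $\R$. Assume that $|W(u)|\le\eps/2$ on $\R_+$ for all $u$ near $u^\circ$. Put $a^\circ:=\alpha_0+W(u^\circ)$, $\nu^\circ:=\nu_{a^\circ}(0)$ and $J^\circ:=\cJ(u^\circ)$. Let $\delta>0$, and let $a$ be the current of the solution of \eqref{NL} with initial law $\nu$ and coupling $J$. If $(\nu,J)$ is close enough to $(\nu^\circ,J^\circ)$, there is $u\in\cN$ such that
\[
\cJ(u)=J,\qquad|u-u^\circ|\le\delta,\qquad|a(t)-\alpha_0-W(u)(t)|\le\delta e^{-\eta t}\quad(t\ge0).
\]
\end{lemma}

\begin{proof}
Let $t_1\in(0,\infty]$ be the first time at which $|a-\alpha_0|=\eps$. Extend $a$ by $a^\circ$ for $t<0$. By \eqref{law} and \eqref{past}, $a=F(a)+q$ on $(-\infty,t_1)$, where
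\[
q(t):=\mathbf 1_{[0,t_1)}(t)\big[JK^\nu_a(t,0)-J^\circ K^{\nu^\circ}_a(t,0)\big].
\]
The functions $x\mapsto e^{\eta t}K^x_a(t,0)$, for $t\ge0$ and $|a-\alpha_0|\le\eps$, are bounded by $C(1+f(x))e^{(\eta-\lambda)t}$. They are equicontinuous on compact sets for bounded $t$, and hence for all $t$. By \eqref{unif}, $\|q\|_{Y_\eta}\to0$ as $(\nu,J)\to(\nu^\circ,J^\circ)$.

The operator $I+R*$ is bounded on the functions of $X_\eta$ that vanish for $t<0$. By \eqref{lip}, the equation $h=k*h+N(h)+q$ therefore has a unique solution $h\in X_\eta$ that equals $W(u^\circ)$ for $t<0$. The same contraction on $(-\infty,t_1)$ shows that $h=a-\alpha_0$ there.

Next, solve
\[
g=S_\infty\big(N(h+g)-N(h)-q\big)
\]
by contraction in $Y_\eta$. We get $\|g\|_{Y_\eta}\le C\|q\|_{Y_\eta}$. The function $h+g\in X_\eta$ solves \eqref{cut}, so it equals $W(u)$ with $u=u^\circ+Pg$. If $q$ is small, then $|h|\le\eps/2+|g|\le3\eps/4$ on $\R_+$. This forces $t_1=\infty$, and proves the two inequalities.

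Finally, \eqref{law} with the constant test function gives $J=JH^\nu_a(t,0)+\int_0^tH_a(t,s)a(s)\,ds$. As $t\to\infty$, the right-hand side differs from $\mathcal M(W(u))(t)$ by $o(1)$, by Lemma~\ref{lem:bounds} and \eqref{memory}. So $\cJ(u)=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
\emph{Stability.} Suppose that $\pm i\omega_0$ are the only roots in $\{\Re z\geq0\}$ and that $s(v)>0$. The orbit is compact, so it suffices to consider initial laws near one of its points, say $\nu_v(0)$. The attracting cycle persists on the nearby level sets of $\cJ$. Hence Lemma~\ref{lem:shadow} applies with $a^\circ=a_v$ and $J=J_v$. A hyperbolic attracting cycle has an asymptotic phase. So there are $\kappa\in(0,\eta]$ and $|\theta|\le C\delta$ such that
\[
|a(t)-a_v(t+\theta)|\le C\delta e^{-\kappa t}\qquad(t\ge0).
\]
Now compare \eqref{law} for the two solutions, with the test functions that define $d$. By Lemma~\ref{lem:smooth} and the remark after it, the second terms differ by at most $C\delta e^{-\kappa t}$. The first terms are $O(e^{-\lambda t})$. By \eqref{unif}, their difference tends to zero locally uniformly in $t$ as $\nu\to\nu_v(0)$. This proves exponential orbital stability.

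\emph{Item 2.} Here $\Re Z'(\alpha_0)\,\jmath$ is strictly increasing. Fix a small $\rho_1>0$. Then $\Gamma(J,\rho_1)<0$ for $J$ near $J(\alpha_0)$, so the trajectories that start near $u=0$ stay small. Lemma~\ref{lem:shadow} thus applies with $u^\circ=0$. The return map is monotone, so $u(t)$ converges to the equilibrium or to the unique cycle of its level set. We pass to the laws by \eqref{law}, as above.

\emph{Instability.} It suffices to find a solution of $a=F(a)$ on $\R_-$, close to $\alpha_0$, such that for some $\theta$ the difference $a-a_v(\cdot+\theta)$ tends to $0$ at $-\infty$ without vanishing identically. Indeed, we then have $M(a)=J_v$, and $\nu_a(t)$ approaches the orbit as $t\to-\infty$. If $\nu_a(t)$ lay on the orbit for all $t\le0$, uniqueness for \eqref{NL} would make this difference periodic, hence zero.

If the cycle is repelling, a trajectory starting just inside it provides such a solution.

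Suppose finally that $\Delta_{\alpha_0}(z_1)=0$ with $\Re z_1>0$. Choose $0<\eta'<\min(\lambda/2,\Re z_1)$ such that no root lies on the line $\Re z=\eta'$. By Wiener's lemma, $I-k*$ is invertible on $Y_{-\eta'}$. Let $h^\circ:=a_v-\alpha_0$. For small $\eps$, \eqref{lip} allows us to solve on $\R_-$, by contraction,
\[
g=\sigma\,\Re e_{z_1}+(I-k*)^{-1}\big[\mathbf 1_{\R_-}\big(N(h^\circ+g)-N(h^\circ)\big)\big].
\]
For $\sigma>0$, the solution is not zero, and $|g(t)|\le C\sigma e^{\eta't}$. If $v$ and $\sigma$ are small, then $|h^\circ+g|\le\eps$ on $\R_-$, and $a=a_v+g$ is the required solution.
\end{proof}

\section{An explicit example}\label{sec:ex}

We now prove Theorem~\ref{th:ex}. In this section $p$ is large, and constants do not depend on it. A constant current $\alpha$ simply replaces $m$ by $m+\alpha$, which we indicate by a subscript $\alpha$. We put
\[
c_*:=\frac{e^{T_*}-1}m=\frac1{m(m-1)} .
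\]

\subsection{The interspike interval}

Let $x(s):=m(1-e^{-s})$, so that $x(T_*)=1$, and let $\Lambda(s):=\beta\int_0^sx(u)^p\,du$. Let $T$ have density $K:=\Lambda'e^{-\Lambda}$. Given $T$, let $U\in[0,T]$ have distribution function $\Lambda'(\cdot)/\Lambda'(T)$. Put $\bar T:=\E T$ and $\varepsilon:=\frac12\mathrm{Var}\,T$.

\begin{lemma}\label{lem:T}
The following holds as $p\to\infty$, locally uniformly in $m>1$. The variables $T$ and $U$ tend to $T_*$ in probability, each exponential moment of $T$ stays bounded, and $\varepsilon\sim\pi^2/(12(m-1)^2p^2)$. Moreover,
\begin{gather}
\widehat K(z)=e^{-z\bar T}\big(1+\varepsilon z^2+O(|z|^3/p^3)\big)\quad\text{for $z$ bounded or imaginary},\label{Ka}\\
\Re\big(1-\widehat K(z)\big)\ge c\min\big(1,\ \Re z+(\Im z)^2/p^2\big)\quad\text{for }\Re z\ge0,\label{Kb}\\
\E\big[e^T(T-U)\big]+\int_0^\infty e^s\Lambda(s)e^{-\Lambda(s)/2}\,ds\le C/p.\label{Kc}
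\end{gather}
\end{lemma}

\begin{proof}
The function $\log x$ is concave, with derivative $1/(e^s-1)$. Hence
\[
p\,\frac{\Lambda(s)}{\Lambda'(s)}=\int_0^{ps}\Big(\frac{x(s-u/p)}{x(s)}\Big)^pdu\le e^s-1,
\]
and the left-hand side tends to $e^s-1$ locally uniformly in $s>0$. Let $t_p:=\Lambda^{-1}(1)$, which tends to $T_*$. Integrating $\Lambda'/\Lambda$, and using the convexity of $\Lambda$ for $y\geq1$, we get
\[
p\big(\Lambda^{-1}(y)-t_p\big)\to\frac{\log y}{m-1},\qquad p\,\big|\Lambda^{-1}(y)-t_p\big|\le C(|\log y|+y).
\]
The variable $\Lambda(T)$ is standard exponential, and its logarithm has variance $\pi^2/6$. The statements on $T$ and $\varepsilon$ follow, and so does \eqref{Ka}, by Taylor's formula.

Next, $\E[T-U\,|\,T]=\Lambda(T)/\Lambda'(T)$. The bound $\Lambda\le e^s\Lambda'/p$ and the change of variable $y=\Lambda(s)$ give \eqref{Kc}, and the convergence of $U$.

Finally, $K\ge cp$ on $[t_p,t_p+1/p]$. For $\sigma\ge0$, we have $1-e^{-\sigma s}\cos ys\ge\max(1-e^{-\sigma s},\frac12(1-\cos ys))$. Integrating over this interval gives \eqref{Kb}.
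\end{proof}

\subsection{On the roots of $\Delta_\alpha$}

The flow is affine in the current, and $f'(x(u))=\Lambda''(u)e^u/m$. The pair $(T,U)$ has density $e^{-\Lambda(s)}\Lambda''(u)$ on $\{u<s\}$. Therefore
\[
Q(z,z'):=\int_0^\infty D_aH_a(0,-s)\big|_{a=0}[e_z]\,e^{-z's}\,ds=-\frac1m\,\E\Big[e^{-(z+z')T}\int_0^Ue^{(1+z)\theta}d\theta\Big].
\]
As $p\to\infty$, $Q$ converges locally uniformly, and
\begin{equation}\label{Qlim}
\lim Q(z,z')=-\frac{c_*}{1+z}\qquad\text{for }z,z'\in i\Omega\mathbb Z .
\end{equation}
We have $\Delta_\alpha(z)=\widehat H_\alpha(z)+\alpha Q_\alpha(z,0)$, that is,
\begin{equation}\label{exact}
z\Delta_\alpha(z)=1-\widehat K_\alpha(z)-\frac\alpha{m+\alpha}\,\frac z{1+z}\,\E_\alpha\big[e^{U-z(T-U)}-e^{-zT}\big].
\end{equation}
For $\alpha\le1$, the last term is $O(\alpha)$ uniformly on $\{\Re z\ge0\}$.

Below, $o(1)$ refers to the limit $(\alpha,1/p)\to0$. In this limit, $\Delta_\alpha(z)\to(1-e^{-zT_*})/z$ locally uniformly. In particular $J'(\alpha)=T_*+o(1)$. For every $\alpha>0$, we also have $H_\alpha\ge\frac12$ on $[0,1/(m+\alpha)]$, so $J(\alpha)\ge\alpha/(2(m+\alpha))$. We shall choose a small $\alpha_*>0$ and set $J_*:=\alpha_*/(2(m+\alpha_*))$. Each $J\in(0,J_*]$ is then equal to $J(\alpha)$ for exactly one $\alpha$, and $\alpha\le\alpha_*$. This proves the uniqueness of the invariant measure.

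We measure the current by $\gamma:=c_*\alpha/\varepsilon$. By \eqref{Kb} and \eqref{exact}, every root with $\Re z\ge0$ satisfies
\begin{equation}\label{loc}
\Re z+(\Im z)^2/p^2\le C\alpha .
\end{equation}
For real $y=O(p\sqrt\alpha)$, estimates \eqref{Ka} and \eqref{Kc} turn \eqref{exact} into
\[
iy\Delta_\alpha(iy)=1-e^{-iy\bar T_\alpha}(1-\varepsilon y^2)-\frac\alpha m\,\frac{iy}{1+iy}\big(e^{T_*}-e^{-iy\bar T_\alpha}\big)+o(\alpha).
\]
If moreover $e^{-iy\bar T_\alpha}=1+O(\alpha)$, then
\begin{equation}\label{real}
\varepsilon^{-1}\Re\big(iy\Delta_\alpha(iy)\big)=y^2\Big(1-\frac\gamma{1+y^2}\Big)+o(\gamma).
\end{equation}
Both conditions hold at an imaginary root, and roots stay away from $0$. Hence
\begin{equation}\label{imag}
\Delta_\alpha(iy)=0\ \Longrightarrow\ 1+y^2=\gamma(1+o(1)).
\end{equation}

\subsection{The first bifurcations are supercritical}

Put $\gamma_j:=1+j^2\Omega^2$ for $j\ge1$.

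\begin{lemma}\label{lem:window}
Fix $A>\gamma_1$, different from all the $\gamma_j$. For large $p$ and $0<\gamma\le A$, the roots of $\Delta_\alpha$ in $\{\Re z\ge0\}$ are among simple roots $Z_j(\alpha)=ij\Omega+o(1)$ and their conjugates, where $\gamma_j<A$. The real part of $Z_j(\alpha)$ has the sign of $\alpha-\alpha^{(j)}$, where $c_*\alpha^{(j)}/\varepsilon\to\gamma_j$. At $\alpha^{(j)}$, Assumption~\ref{as:simple} holds, with $\Re Z_j'>0$, $L>0$ and $B_{1,-1}<0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Cauchy estimates.} Let $a$ be a complex current with $|a|\le1/(4p)$ on $[-s,0]$. The potential at age $u$ is $x(u)(1+w)$ with $|w|\le1/(4p)$, so that $|(1+w)^p-1|\le\frac12$. Thus $H_a(0,-s)$ is holomorphic in $a$, and differs from $e^{-\Lambda(s)}$ by at most $\Lambda(s)e^{-\Lambda(s)/2}$. On the ball of half the radius, its derivative of order $l\ge1$ is bounded by $C_lp^l\Lambda e^{-\Lambda/2}$.

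Take $\alpha=O(p^{-2})$ complex, and exponents with real part at least $-1$, imaginary in the last two lines below. By \eqref{Kc},
\begin{align}
\Delta_\alpha(z)&=\frac{1-\widehat K(z)}z+\alpha\big(Q(z,0)+Q(0,z)\big)+O(p^{-3}),\label{D1}\\
D^2M(\alpha)[e_z,e_{z'}](0)&=Q(z,z')+Q(z',z)+O(p^{-1}),\label{D2}\\
D^3M(\alpha)[e_z,e_{z'},e_{z''}](0)&=O(p).\label{D3}
\end{align}

\emph{Step 2: the roots.} By \eqref{loc}, the roots in $\{\Re z\ge0\}$ are bounded. By \eqref{D1} and \eqref{Ka}, they have the form $z=(2\pi ij+\varepsilon\zeta)/\bar T$, with $j\ne0$ and $\zeta$ bounded. Let $j\geq 1$, and write $y:=j\Omega$. By \eqref{Ka}, \eqref{Qlim} and \eqref{D1}, the holomorphic functions $(\gamma,\zeta)\mapsto\varepsilon^{-1}\Delta_\alpha(z)$ converge locally uniformly on $\C^2$ to
\[
D_j(\gamma,\zeta):=\frac{\zeta+y^2}{iy}-\gamma-\frac\gamma{1+iy}.
\]
The only zero of $D_j(\gamma,\cdot)$ is simple, and has real part $y^2(\gamma/\gamma_j-1)$. By Hurwitz's theorem there is exactly one corresponding root. It converges to this zero together with its derivative in $\gamma$. This gives the assertions on $Z_j$, and shows that $\Re Z_j'(\alpha^{(j)})\to c_*y^2/(T_*\gamma_j)>0$. The $\gamma_j$ are distinct, so there is only one pair of imaginary roots at $\alpha^{(j)}$. Assumption~\ref{as:simple} follows.

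\emph{Step 3: the coefficient $L$.} At $\alpha=\alpha^{(j)}$, let $i\omega_0=Z_j(\alpha)$, and let $\zeta$ be the zero of $D_j(\gamma_j,\cdot)$. Then $\Delta'_\alpha(i\omega_0)\to T_*/(iy)$, and
\[
\frac{\Delta_\alpha(2i\omega_0)}\varepsilon\to D_{2j}(\gamma_j,2\zeta)-D_j(\gamma_j,\zeta)=-iy+\frac{iy(1-iy)}{1+2iy}=\frac{3y^2}{1+2iy}.
\]
By \eqref{Qlim} and \eqref{D2},
\[
B_{1,1}\to-\frac{2c_*}{1+iy},\qquad B_{2,-1}\to-\frac{c_*(2+iy)}{(1+2iy)(1-iy)},\qquad B_{1,-1}\to-\frac{2c_*}{1+y^2}.
\]
By \eqref{D3}, $\varepsilon B_{1,1,-1}\to0$. Therefore
\[
\varepsilon\ell\to-\frac{c_*^2(2+iy)}{3y^2(1+y^2)},\qquad \varepsilon L\to\frac{c_*^2}{3(1+y^2)}>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of items 1 and 2 of Theorem~\ref{th:ex}]
Set $J_c:=J(\alpha^{(1)})$. Then $J_c\sim T_*\gamma_1\varepsilon/c_*$, which is the announced equivalent. Lemma~\ref{lem:window} gives item 1 for $J<J_c$. Together with Theorems~\ref{th:branch} and~\ref{th:stab}, it also gives item 2.

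For $\alpha\le\alpha_*$, Rouch\'e's theorem shows that the disc $|z-i\Omega|<\Omega/2$ contains exactly one root. This root is continuous in $\alpha$, and equals $i\Omega+o(1)$. By \eqref{imag} and Lemma~\ref{lem:window}, it is imaginary only at $\alpha^{(1)}$. So its real part is positive on $(\alpha^{(1)},\alpha_*]$.
\end{proof}

\subsection{Periodic solutions far from the threshold}

Let $\vartheta:=\sqrt2-1<\frac12$, so that $|1-e^{2\pi in\vartheta}|\ge c/n$ for all $n\ge1$. For $j\ge1$, consider the strip
\[
\mathcal P_j:=\{(\alpha,\omega):\ |\omega\bar T_\alpha-2\pi j|<2\pi\vartheta\}.
\]
The next lemma shows that periodic solutions cannot cross its sides.

\begin{lemma}\label{lem:barrier}
Fix $C_0$, and let $j/p$ be small enough. Every point of $\cZ$ with $(\alpha,\omega)\in\overline{\mathcal P_j}$ and $\alpha\le C_0(j/p)^2$ satisfies $(\alpha,\omega)\in\mathcal P_j$ and $J\ge\alpha T_*/4$.
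\end{lemma}

\begin{proof}
Let $w:=j/p$. We use normalized $L^1$ and $L^2$ norms over one period. Since $a=\alpha+h(\omega\,\cdot)$ is positive, $\|h\|_1\le2\alpha$. Since $h$ has mean zero, an integration by parts gives
\[
|\varphi^a_{t,s}(0)-\varphi^\alpha_{t,s}(0)|=\Big|\int_s^te^{u-t}h(\omega u)\,du\Big|\le\sigma:=\frac{C\|h\|_1}j\le\frac1p .
\]
In particular, $H_a(t,t-s)\ge\frac12$ for $s\le T_*/2$. Averaging $J=M(a)(t)$ over $t$ gives $J\ge\alpha T_*/4$.

Let $\tilde\Lambda(s):=\int_0^sf(\max(x_\alpha(u),\frac12))\,du$, so that $\Lambda_\alpha\le\tilde\Lambda\le\Lambda_\alpha+1$. If $x,x'\ge0$ and $|x'-x|\le1/p$, then $f(x')+f'(x')/p\le Cf(\max(x,\frac12))$. If also $x\ge\frac12$, then $f(x')\ge cf(x)$. By the mean value theorem,
\[
|K_a(t,t-s)-K_\alpha(s)|\le Cp\sigma\,\tilde\Lambda'(s)\big(1+\tilde\Lambda(s)\big)e^{-c\tilde\Lambda(s)} .
\]
The integral in $s$ of the right-hand side is at most $Cp\sigma$. So $a=F(a)$ and Young's inequality give
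\begin{equation}\label{upper}
\inf_{n\ge1}|1-\widehat K_\alpha(in\omega)|\ \|h\|_2\le\frac Cw\|h\|_1(\alpha+\|h\|_2)\le\frac{C\alpha}w\|h\|_2\le Cw\|h\|_2 .
\end{equation}

Suppose now that $\omega\bar T_\alpha=2\pi(j\pm\vartheta)$. Use \eqref{Kb} and the bound $|\widehat K_\alpha(iy)-e^{-iy\bar T_\alpha}|\le\varepsilon_\alpha y^2$. They give
\[
|1-\widehat K_\alpha(in\omega)|\ge\max\Big(c\min(1,n^2w^2),\ \frac cn-Cn^2w^2\Big)\ge c'w^{2/3}.
\]
The last step uses the second bound when $n$ is below a small multiple of $w^{-2/3}$, and the first one otherwise. For small $w$, \eqref{upper} then forces $h=0$. By \eqref{exact}, $|\delta_n|\ge c'w^{2/3}-C\alpha>0$ for all $n\geq1$. So $(\alpha,\omega)\notin\Sigma$, and the point does not belong to $\cZ$.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem~\ref{th:ex}]
Let $\bar J=J(\bar\alpha)\in(J_c,J_*]$ and $\bar\gamma:=c_*\bar\alpha/\varepsilon$. Suppose that \eqref{NL} has no non-constant periodic solution for $J=\bar J$.

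Fix a large $A$ as in Lemma~\ref{lem:window}, depending only on $\Omega$. If $\bar\gamma\le A$, let $j:=1$. Otherwise, let $j$ be the integer closest to $3\sqrt{\bar\gamma}/(4\Omega)$. In both cases $9\bar\alpha\le C_0(j/p)^2$ for a fixed $C_0$. Moreover, $j/p$ is as small as we wish if $\alpha_*$ and $1/p_0$ are small. Define
\[
\cA:=\{(h,\alpha,\omega)\in\cZ:\ (\alpha,\omega)\in\mathcal P_j,\ \alpha<9\bar\alpha,\ J<\bar J\}.
\]
This set is open in $\cZ$, and $\cA_0=\Sigma\cap\mathcal P_j\cap\{\alpha<\bar\alpha\}$.

We have $\bar J\le2T_*\bar\alpha$. So by Lemma~\ref{lem:barrier}, a boundary point of $\cA$ in $\cZ$ must have $J=\bar J$. By our hypothesis, it is then of the form $(0,\bar\alpha,\omega)$ with $(\bar\alpha,\omega)\in\Sigma\cap\mathcal P_j$. We show that there is no such boundary point, so that $\cA$ is compact by Lemma~\ref{lem:compact}. We also show that $\delta_1$ has non-zero degree around $\cA_0$. This contradicts Lemma~\ref{lem:degree}.

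\emph{Case $\bar\gamma\le A$.} By Lemma~\ref{lem:window}, a boundary point requires $\bar\alpha=\alpha^{(l)}$ and $in\omega=Z_l(\bar\alpha)$, for some $l$ and $n$. Such a point is isolated in $\Sigma$. Let $(h,\mu)$ be a nearby zero of $G$ with $h\neq0$, and let $g:=h-h(\cdot+2\pi/n)$. Then $\|L_\mu g\|\le C\|h\|\|g\|$. But $g$ has no harmonic of order $\pm n$, and $L_\mu$ is uniformly invertible on such functions. So $g=0$.

The solution therefore lies on the curve given by Theorem~\ref{th:branch} at $\alpha^{(l)}$. There $J>\bar J$, because $L>0$ and $\Re Z'_l>0$. So the point is not in the closure of $\cA$. Finally, the only zero of $\delta_1$ in $\cA_0$ is the transversal crossing at $\alpha^{(1)}$, which has degree $\pm1$.

\emph{Case $\bar\gamma>A$.} On $\overline{\mathcal P_j}\cap\{\alpha\le\bar\alpha\}$, we have $0.7\le\omega/\sqrt{\bar\gamma}\le0.8$. By \eqref{imag}, the imaginary roots $iy$ of $\Delta_{\bar\alpha}$ satisfy $0.9\le|y|/\sqrt{\bar\gamma}\le1.1$. So $(\bar\alpha,\omega)\notin\Sigma$, and there is no boundary point.

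It remains to compute the winding number of $\delta_1$ along the boundary of $\mathcal P_j\cap\{\alpha'<\alpha<\bar\alpha\}$, for very small $\alpha'>0$. Put $\phi:=\omega\bar T_\alpha-2\pi j$, so that $|\phi|\le2\pi\vartheta<\pi$. By \eqref{Ka} and \eqref{exact}, $\delta_1=1-e^{-i\phi}+O(\bar\alpha)$ on this region.
\begin{itemize}
\item On the two sides $\phi=\pm2\pi\vartheta$, $\Im\delta_1$ has the sign of $\phi$.
\item On the edge $\alpha=\alpha'$, $\Re\delta_1>0$, by \eqref{Kb} and \eqref{exact}.
\item On the edge $\alpha=\bar\alpha$, $\Im\delta_1=0$ implies $\phi=O(\bar\alpha)$. Then $\Re\delta_1<0$, by \eqref{real} and $\omega^2\le0.64\,\bar\gamma$.
\end{itemize}
Along the boundary, $\delta_1$ thus passes from the lower to the upper half-plane avoiding $\R_-$, and comes back avoiding $\R_+$. Its winding number is $\pm1$, which completes the proof.
\end{proof}

\end{document}
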